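# The topological polylogarithm and the Shintani class: a proof by counting lattice points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $F$ be a totally real field of degree $n$. A recent theorem of de Mello Bezerra says that the topological polylogarithm, specialized at a nonzero torsion point, is $(-1)^{n-1}$ times the Shintani class, and that it generates the partial zeta values at nonpositive integers. His proof constructs a Green current representing the polylogarithm. We give a short proof that constructs no representative. One chain homotopy reduces the comparison to counting the lattice points in a parallelepiped. The zeta values then follow from the comparison and an integration by parts.

## 1. Introduction

**Known results.** Klingen and Siegel proved that partial zeta functions of totally real fields take rational values at nonpositive integers. Shintani [Sh] computed these values from generating functions of cones, and his functions assemble into a cohomology class [CDG, BHYY]. Beilinson, Kings and Levin [BKL] obtained the same values from the topological polylogarithm, a class on a punctured real torus characterized by its residue. Their computation uses Fourier series and the functional equation.

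Several comparisons between such constructions are known.

- Charollois, Dasgupta and Greenberg [CDG] compare the Shintani cocycle with Sczech's analytic cocycle.
- Bannai et al. [BBHOYY] relate the Shintani class to the de Rham polylogarithm of an algebraic torus.
- Xu [Xu], extending Sharifi and Venkatesh [SV], relates a motivic cocycle of polylogarithmic type to Shintani cones by conical duality.
- De Mello Bezerra [dMB] identifies the specialized topological polylogarithm itself with the Shintani class.

The last result is the theorem proved here, and the proof in [dMB] is the only one I know of. It develops a residue theory for currents, builds a Green current by fibre integration of theta forms, and proves its convergence and differential equation. It then integrates the current using Hurwitz's formula and Poisson summation, after deforming the fan away from the torsion point.

**What is new.** We take an arbitrary singular cocycle with the correct residue and apply it to one chain identity, (7) below. This gives the comparison, including its sign. The argument uses no differential forms, currents or Fourier analysis. It needs neither the cocycle relation between cones nor a deformation of the fan. It also works over $\mathbb Z$ once Shintani's denominators are inverted.

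The comparison shows that the Shintani class does not depend on the fan. In Section 4 we use this independence to cancel the poles of the generating function and read off the zeta values. We do not assume Shintani's formula, the functional equation or the Klingen–Siegel theorem.

Apart from the facts needed to state the theorem, we use only textbook singular homology and calculus. Three ideas are borrowed. Mapping the chains of a fan to chains in a torus is in the spirit of [SV, §5] and [Xu]. Perturbing along a real place is an idea of Colmez, used in [Ya, CDG]. Cancelling poles by a character sum is the method of Cassou-Noguès [CN].

## 2. Definitions and statement

Embed $F$ in $V=\mathbb R^n$ by its real embeddings. We write $x^{(1)},\dots,x^{(n)}$ for the coordinates of $x\in V$, multiply vectors coordinatewise, and put $N(x)=\prod_i x^{(i)}$. Let $V_+$ be the open positive orthant.

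Fix a fractional ideal $L$ and an element $t\in F\setminus L$, representing a nonzero torsion point of $T=V/L$. Let $\Gamma$ be a finite-index subgroup of the totally positive units that fixes $t$ modulo $L$. Put
$$\zeta(t,L,s)=\sum_{x\in((t+L)\cap V_+)/\Gamma}N(x)^{-s}\qquad(\operatorname{Re}s>1).$$

Let $X=\{y\in V_+:N(y)=1\}$, oriented by the form $\omega_y=\det(y,\cdot,\dots,\cdot)$. Radial projection identifies $X$ with the spherical model used in [dMB]. By Dirichlet's unit theorem, $X/\Gamma$ is a compact oriented $(n-1)$-torus, and its cohomology is that of $\Gamma$.

### Coefficients

Let $\mathbb K\subset\mathbb C$ be a field containing the conjugates of $F$. Let $K$ be the ring denoted $\widetilde R$ in [dMB]. It consists of the formal series $\sum_{m\in\mathbb Z^n}a_mz^m$ over $\mathbb K$ supported in a translate of a line-free rational polyhedral cone whose lattice points are lexicographically nonnegative. It is a field [AK, Theorem 15], and it contains $\mathbb K[[z_1,\dots,z_n]]$. For $x\in F^\times$ we have in $K$
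$$\frac1{\langle x,z\rangle}=\sum_{m\ge0}\frac{(-x^{(1)}z_1-\dots-x^{(n-1)}z_{n-1})^m}{(x^{(n)}z_n)^{m+1}}.\tag{1}$$

For $x\in F$ we abbreviate $e^x=\exp\langle x,z\rangle\in K^\times$. An element $c\in F^\times$ acts on $K$ by $(c\cdot f)(z)=f(cz)$. Put $w=z_1\cdots z_n$, let $\rho_k(f)$ be the coefficient of $w^k$ in $f$, and put $\rho(f)=\sum_k\rho_k(f)w^k$. Then
$$c\cdot e^x=e^{cx},\qquad \rho_k(c\cdot f)=N(c)^k\rho_k(f).\tag{2}$$
In particular $\rho$ is $\Gamma$-invariant. Applying $\rho$ and pairing with the fundamental class of $X/\Gamma$ defines
$$\operatorname{ev}:H^{n-1}(\Gamma,K)\longrightarrow\mathbb K((w)).$$

### The polylogarithm

The extended logarithm sheaf $\mathcal L$ is the $\Gamma$-equivariant local system on $T$ whose sections lift to locally constant $K$-valued functions with $f(v-l)=e^lf(v)$ for $l\in L$.

Put $U=X\times(V\setminus L)$, and let $\tau_l$ be the translation $v\mapsto v-l$. The cohomology of $\mathcal L$ on $(X\times(T\setminus0))/\Gamma$ is computed by the singular $K$-valued cochains $p$ on $U$ that satisfy
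$$p(\tau_lb)=e^l\,p(b),\qquad p(\gamma b)=\gamma\cdot p(b)\qquad(l\in L,\ \gamma\in\Gamma).\tag{3}$$
The *residue* of an $(n-1)$-cocycle $p$ is $p(\{y\}\times S)$. Here $y\in X$ is arbitrary, and $S$ is the oriented boundary of a small ball about $0\in V$. The *polylogarithm* is the unique class of residue $1$.

We recall why it exists and is unique. A nonzero $l\in L$ acts trivially on $H^*(T,\mathcal L)=H^*(L,K)$, while $1-e^l$ is invertible. So these groups vanish, and hence so does the cohomology of $\mathcal L$ on $(X\times T)/\Gamma$. The exact sequence of the pair and the Thom isomorphism then show that the residue is an isomorphism onto $K^\Gamma$.

Fix any cocycle $p$ representing the polylogarithm. The canonical trivialization of the stalk $\mathcal L_t$ is $f\mapsto e^tf(t)$. Thus the specialization $\operatorname{Eis}(t)\in H^{n-1}(\Gamma,K)$ is the class of the equivariant cocycle
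$$a\longmapsto e^t\,p(a\times\{t\})$$
on singular chains $a$ of $X$.

### The Shintani class

A *Shintani decomposition* $\Phi$ is a $\Gamma$-stable fan of simplicial cones generated by elements of $L\cap V_+$, which covers $V_+\cup\{0\}$ and is finite modulo $\Gamma$. Such fans exist [Sh, Ya].

List the primitive generators of each nonzero cone in increasing order of first coordinate, as $\alpha=(\alpha_0,\dots,\alpha_d)$. This ordering is $\Gamma$-invariant. We regard $\alpha$ as a singular simplex of $X$, by projecting the affine simplex radially. These simplices triangulate $X$. Their chain complex $C_\bullet$ is a free $\mathbb Z[\Gamma]$-resolution of $\mathbb Z$. Since $C_n=0$, every equivariant map $C_{n-1}\to K$ is a cocycle.

Call $\alpha$ a *top simplex* if $d=n-1$. In that case put
$$\sigma_\alpha=\sum_i\mathbb R_{\ge0}\,\alpha_i,\qquad P_\alpha=\sum_i[0,1]\,\alpha_i,\qquad X_\alpha=X\cap\sigma_\alpha,\qquad\operatorname{sgn}\alpha=\operatorname{sgn}\det\alpha.$$
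The fundamental class of $X/\Gamma$ is $\sum(\operatorname{sgn}\alpha)\,\alpha$, summed over the top simplices modulo $\Gamma$.

Let $\nu=(0,\dots,0,1)$. For $A\subset V$ put
$$\widehat A=\{x\in V: x-\delta\nu\in A\text{ for all sufficiently small }\delta>0\}.$$
This operation commutes with multiplication by totally positive elements.

A proper subspace spanned by elements of $F$ is orthogonal to some $b\in F^\times$, and $\langle b,\nu\rangle\ne0$. So a line parallel to $\nu$ meets each translate of such a subspace at most once. For small $\delta>0$, the point $x-\delta\nu$ therefore lies on no wall of our cones or parallelepipeds. It follows that:

- the sets $\widehat\sigma_\alpha$ partition $V_+$;
- the translates of $\widehat P_\alpha$ by $\sum_i\mathbb Z\alpha_i$ partition $V$;
- the translates of $\widehat P_\alpha$ by $\sum_i\mathbb Z_{\ge0}\alpha_i$ partition $\widehat\sigma_\alpha$.

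The *Shintani cocycle* and the *polar cocycle* are
$$\mathcal G(\alpha)=\operatorname{sgn}\alpha\;\frac{\sum_{x\in\widehat P_\alpha\cap(t+L)}e^x}{\prod_i(1-e^{\alpha_i})},\qquad\Psi(\alpha)=\frac{\det\alpha}{\operatorname{vol}(L)\prod_i\langle\alpha_i,z\rangle},$$
where $\operatorname{vol}(L)$ is the covolume of $L$. As a meromorphic function of $z$, the first satisfies
$$\mathcal G(\alpha)=\operatorname{sgn}\alpha\sum_{x\in\widehat\sigma_\alpha\cap(t+L)}e^x\qquad(\text{all }\operatorname{Re}z_i<0).\tag{4}$$

**Theorem.** *For every Shintani decomposition $\Phi$, the following hold.*

**(a)** *In $H^{n-1}(\Gamma,K)$, and hence in $H^{n-1}(\Gamma,K_\Gamma)$,*
$$\operatorname{Eis}(t)=(-1)^{n-1}[\mathcal G].$$

**(b)** *We have*
$$\operatorname{ev}\big(\operatorname{Eis}(t)+[\Psi]\big)=\operatorname{ev}\big((-1)^{n-1}[\mathcal G]+[\Psi]\big)=(-1)^{n-1}\sum_{k\ge0}\zeta(t,L,-k)\frac{w^k}{(k!)^n}\in\mathbb Q[[w]].$$

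**(c)** *The Green currents $\widetilde{\mathscr G}$ and $\mathscr G$ of [dMB], recalled in Section 5, satisfy*
$$[t^*\widetilde{\mathscr G}]=\operatorname{Eis}(t),\qquad[t^*\mathscr G]=(-1)^{n-1}[\mathcal G]+[\Psi].$$

Parts (a) and (b) are the substance of [dMB, Theorem 1.1]. Part (c) covers the clauses of that theorem, and of its restatement in [dMB, §5.4], that name the currents. It is not used for (a) or (b).

## 3. Proof of (a)

The case $n=1$ shows the idea. There $p$ is a locally constant function on $\mathbb R\setminus L$ that jumps by $e^{-l}$ at each $l\in L$. So $(1-e^{\alpha_0})p(t)=p(t)-p(t-\alpha_0)$ is the sum of the jumps between $t-\alpha_0$ and $t$, and this is (a). In general we replace the interval by a parallelepiped.

In this section, a *chain* in $V$ or $X\times V$ means a singular chain with coefficients in $K$, modulo the relations
$$\tau_lb=e^l\,b\qquad(l\in L).$$
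Since $L$ permutes singular simplices freely, the chains in $U$ form a subcomplex of the chains in $X\times V$. The group $\Gamma$ acts on coefficients and simplices together. By (3), $p$ is a $K$-linear, $\Gamma$-equivariant function on the $(n-1)$-chains in $U$. It vanishes on the boundary of every $n$-chain in $U$.

### Step 1. A chain homotopy

For a simplex $\alpha=(\alpha_0,\dots,\alpha_d)$ of $\Phi$, let $\square(\alpha)$ be the cube
$$[0,1]^{d+1}\to V,\qquad r\mapsto-\sum_ir_i\alpha_i,$$
triangulated as a cross product of intervals. For the empty tuple, $\square$ is the point $[0]$. The face $r_i=1$ is the image of the face $r_i=0$ under $\tau_{\alpha_i}$. Therefore
$$\partial\,\square(\alpha)=\sum_{i=0}^d(-1)^i(e^{\alpha_i}-1)\,\square(\alpha_0,\dots,\alpha_{i-1},\alpha_{i+1},\dots,\alpha_d).$$
Dividing by Shintani's denominators removes the factors $e^{\alpha_i}-1$. Precisely, the chain
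$$Q(\alpha)=-\frac{\square(\alpha)}{\prod_i(1-e^{\alpha_i})}$$
satisfies
$$\partial Q(\alpha)+Q(\partial\alpha)=\begin{cases}[0]&\text{if }d=0,\\0&\text{if }d>0,\end{cases}\tag{5}$$
where $\partial=0$ on $C_0$. Define a $\Gamma$-equivariant map $h$ from $C_d$ to the $(d+1)$-chains in $X\times V$ by
$$h(\alpha)=\sum_{j=0}^d(-1)^j\,(\alpha_0,\dots,\alpha_j)\times Q(\alpha_j,\dots,\alpha_d).\tag{6}$$
We claim that
$$\alpha\times[0]=h(\partial\alpha)+\partial h(\alpha).\tag{7}$$

Indeed, $h$ is the Alexander–Whitney chain map $\alpha\mapsto\sum_j(\alpha_0,\dots,\alpha_j)\otimes(\alpha_j,\dots,\alpha_d)$, followed by $\kappa(a\otimes b)=(-1)^{\dim a}\,a\times Q(b)$. The Leibniz rule gives
$$(\partial\kappa+\kappa\partial)(a\otimes b)=a\times\big(\partial Q(b)+Q(\partial b)\big).$$
By (5), only the term $j=d$ contributes to $\partial h+h\partial$, and it contributes $\alpha\times[0]$. This proves (7).

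### Step 2. Moving the origin to $t$

We translate by $t$, with a small shift to keep lattice points off the walls. Choose $\varepsilon>0$ such that, for every top simplex $\alpha$,
$$x-\delta\nu\notin\partial P_\alpha\qquad\text{whenever }x\in t+L,\quad y\in X_\alpha,\quad0<\delta\le\varepsilon y^{(n)}.\tag{8}$$
This is possible for a single $\alpha$. Only finitely many $x$ lie near $P_\alpha$, each line $x+\mathbb R\nu$ meets $\partial P_\alpha$ in finitely many points, and $X_\alpha$ is compact. Since the condition is $\Gamma$-invariant and $\Phi/\Gamma$ is finite, one $\varepsilon$ works for all $\alpha$.

Let $\phi$ be $e^t$ times the push-forward of chains along
$$(y,v)\longmapsto(y,\ v+t-\varepsilon y^{(n)}\nu).$$
This is a $\Gamma$-equivariant chain map. Indeed $\gamma(y^{(n)}\nu)=(\gamma y)^{(n)}\nu$, and replacing $t$ by $\gamma t=t+l$ multiplies $\phi$ by $e^l\tau_{-l}=1$.

Condition (8) has three consequences.

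1. The cocycle $\alpha\mapsto p\phi(\alpha\times[0])$ represents $\operatorname{Eis}(t)$. For $\varepsilon=0$ this is the definition. Shrinking $\varepsilon$ to $0$ is an equivariant homotopy, and it stays in $U$ because $0\in\partial P_\alpha$ and $t\notin L$.
2. The map $\phi$ sends chains in $X_\alpha\times(-\partial P_\alpha)$ to chains in $U$.
3. For $x\in t+L$ and $y\in X_\alpha$, we have $x-\varepsilon y^{(n)}\nu\in P_\alpha$ if and only if $x\in\widehat P_\alpha$.

### Step 3. Counting

Let $\alpha$ be a top simplex. The cube of any proper face of $\alpha$ lies in $-\partial P_\alpha$. By consequence 2, $\phi h$ therefore sends every $(n-2)$-simplex to a chain in $U$. So $\eta=p\phi h$ is a well-defined equivariant cochain on $C_{n-2}$.

For the same reason, $\phi$ sends the terms with $j\ge1$ in (6) to $n$-chains in $U$, and $p$ vanishes on their boundaries. Applying $p\phi$ to (7) thus gives
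$$p\phi(\alpha\times[0])=\eta(\partial\alpha)+p\,\partial\phi\big((\alpha_0)\times Q(\alpha)\big)=\eta(\partial\alpha)-\frac{e^t\,p(\{y\}\times\partial B)}{\prod_i(1-e^{\alpha_i})}.\tag{9}$$
Here $y\in X$ is the vertex on the ray through $\alpha_0$, and
$$B=t-\varepsilon y^{(n)}\nu-P_\alpha.$$
This parallelepiped is oriented by $(-\alpha_0,\dots,-\alpha_{n-1})$, which is $(-1)^n\operatorname{sgn}\alpha$ times the standard orientation.

No lattice point lies on $\partial B$. Remove from $B$ a small ball about each lattice point inside it. This shows that $\partial B$ is homologous in $V\setminus L$ to $(-1)^n\operatorname{sgn}\alpha\sum_{l\in B\cap L}(l+S)$. The residue condition and (3) give $p(\{y\}\times(l+S))=e^{-l}$. By consequence 3, a lattice point $l$ lies in $B$ exactly when $t-l\in\widehat P_\alpha$. Hence
$$e^t\,p(\{y\}\times\partial B)=(-1)^n\operatorname{sgn}\alpha\sum_{x\in\widehat P_\alpha\cap(t+L)}e^x.$$
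So (9) reads
$$p\phi(\alpha\times[0])=\eta(\partial\alpha)+(-1)^{n-1}\mathcal G(\alpha).$$
The left side represents $\operatorname{Eis}(t)$, and $\eta\circ\partial$ is a coboundary. This proves (a). ∎

**Remark.** We divided only by elements $1-e^l$ with $l\in L\cap V_+$. So (a) holds, with the same proof, when $K$ is replaced by the group ring $\mathbb Z[L+\mathbb Zt]$ with these elements inverted.

## 4. Proof of (b)

The first equality in (b) follows from (a). For the rest we may take $\mathbb K=\mathbb C$, since this does not change the series involved.

Let $\Sigma$ be a set of representatives of the top simplices modulo $\Gamma$. Put
$$D=\bigsqcup_{\alpha\in\Sigma}\widehat\sigma_\alpha,\qquad G=\sum_{\alpha\in\Sigma}(\operatorname{sgn}\alpha)\,\mathcal G(\alpha).$$
Then $D$ is a fundamental domain for $\Gamma$ on $V_+$. By (a),
$$\rho(G)=\operatorname{ev}[\mathcal G]=(-1)^{n-1}\operatorname{ev}\operatorname{Eis}(t),$$
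so **$\rho(G)$ does not depend on $\Phi$**. We will compare $\Phi$ with $c^{-1}\Phi$ for a suitable $c$.

### Step 1. Cancelling the poles

Choose a totally positive algebraic integer $\theta$ with $F=\mathbb Q(\theta)$. Choose an integer $M\ge1$ such that $Mt\in L$, and such that $ML\subset\mathbb Z[\theta]\alpha_i$ for every vertex $\alpha_i$ of every $\alpha\in\Sigma$. Put
$$c=1+M\theta,\qquad q=N(c)=[L:cL]>1.$$
Then $c$ is totally positive and $ct\equiv t\pmod L$.

On the finite group $L/cL$ we have $M\theta=-1$. So $M$ acts invertibly, and $\theta=-M^{-1}$ acts as an integer. Since $ML\subset\mathbb Z[\theta]\alpha_i$, each $\alpha_i$ generates the group $L/cL$. In particular, $\chi(\alpha_i)\ne1$ for every nontrivial character $\chi$ of $L/cL$. The function
$$H(z)=\sum_{\chi\ne1}\ \sum_{\alpha\in\Sigma}\frac{\sum_{x\in\widehat P_\alpha\cap(t+L)}\chi(x-ct)\,e^x}{\prod_i\big(1-\chi(\alpha_i)e^{\alpha_i}\big)}\tag{10}$$
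is therefore holomorphic at $z=0$.

When all $\operatorname{Re}z_i<0$, expanding the geometric series and summing over $\chi$ gives
$$H=q\sum_{x\in D\cap c(t+L)}e^x-\sum_{x\in D\cap(t+L)}e^x.\tag{11}$$
The fan $c^{-1}\Phi$ is again a Shintani decomposition, with fundamental domain $c^{-1}D$. Let $G'$ be the corresponding function. By (4), equation (11) says that $H=q\,(c\cdot G')-G$. After clearing denominators this is an identity of entire functions, so it also holds in $K$. Since $\rho(G')=\rho(G)$, formula (2) gives
$$\rho_k(H)=(q^{k+1}-1)\,\rho_k(G).\tag{12}$$

### Step 2. The zeta values

Let $f(u)=H(-u)$ for $u\in[0,\infty)^n$. The denominators in (10) are bounded away from $0$ on this region, and the finitely many $x$ in (10) are totally positive. So $f$ is smooth up to the boundary, and it decays exponentially together with all its derivatives.

Write $\mathbf\Gamma$ for Euler's gamma function. For $\operatorname{Re}s>1$ the series for $\zeta$ converges absolutely, so we may integrate (11) term by term:
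$$(q^{1-s}-1)\,\zeta(t,L,s)=\mathbf\Gamma(s)^{-n}\int_{V_+}f(u)\,N(u)^{s-1}\,du.$$
Let $k\ge0$ and $\Delta=\prod_i(-\partial/\partial u^{(i)})$. Integrating by parts $k+1$ times in each variable turns the right side into
$$\mathbf\Gamma(s+k+1)^{-n}\int_{V_+}(\Delta^{k+1}f)(u)\,N(u)^{s+k}\,du.$$
This is holomorphic for $\operatorname{Re}s>-k-1$. Its value at $s=-k$ is $(\Delta^kf)(0)=(k!)^n\rho_k(H)$. Comparing with (12), we get
$$\rho_k(G)=\frac{\zeta(t,L,-k)}{(k!)^n}\qquad(k\ge0).\tag{13}$$

### Step 3. Rationality

The Taylor coefficients of (10) are algebraic. Apply an automorphism of $\overline{\mathbb Q}$ to them. It permutes the nontrivial characters $\chi$ and the embeddings of $F$, so its effect on $H$ is a permutation of $z_1,\dots,z_n$. It therefore fixes $\rho_k(H)$. By (12), the numbers (13) are rational.

### Step 4. The polar term

The set $\widehat P_\alpha\cap(t+L)$ has $|\det\alpha|/\operatorname{vol}(L)$ elements. So $\mathcal G(\alpha)\prod_i\langle\alpha_i,z\rangle$ is a power series with constant term $(-1)^n\det\alpha/\operatorname{vol}(L)$.

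By (1), the series $(-1)^{n-1}\mathcal G(\alpha)+\Psi(\alpha)$ therefore contains only monomials of total degree greater than $-n$. Hence $\rho_k$ vanishes on it for $k<0$. Also, $\Psi(\alpha)$ is homogeneous of degree $-n$, so $\rho_k(\Psi(\alpha))=0$ for $k\ge0$. Summing over $\Sigma$ gives
$$\operatorname{ev}\big((-1)^{n-1}[\mathcal G]+[\Psi]\big)=(-1)^{n-1}\sum_{k\ge0}\rho_k(G)\,w^k.$$
Together with (13) and Step 3, this proves (b). ∎

**Remarks.**

1. In (1), only $z_n$ occurs with negative exponents. So for $n\ge2$ we have $\rho(\Psi(\alpha))=0$, and (b) holds without the correction $[\Psi]$.
2. In [dMB, §5.4], the integration by parts of Step 2 is invoked directly for the cone functions. These have poles at the origin, so a further argument is needed, and Step 1 supplies it. Quoting Shintani's formula would not be enough by itself. That formula averages $n$ Laurent expansions, whereas $\rho$ reads only one, and the expansions can differ. For example, the two expansions of $z_1/(z_1+z_2)$ have constant terms $0$ and $1$.

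## 5. Proof of (c)

Let $L^*$ be the dual lattice, and suppose all $\operatorname{Re}z_i<0$. The currents of [dMB, §5.3] are the Fourier series on $X\times T$
$$\widetilde{\mathscr G}=\operatorname{vol}(L)^{-1}\sum_{\mu\in L^*}\mathscr G_\mu,\qquad\mathscr G=\widetilde{\mathscr G}-\operatorname{vol}(L)^{-1}\mathscr G_0.$$
A constant section sees only the part of $\mathscr G_\mu$ that involves no $dv$. By definition, this part is
$$(-1)^{n-1}\exp(2\pi i\langle\mu,v\rangle)\left(\int_0^\infty\exp\big(r\langle y,z-2\pi i\mu\rangle\big)\,r^{n-1}\,dr\right)\omega_y.\tag{14}$$
The form (14) is invariant under rescaling $y$, so the choice of model for $X$ does not matter.

As in [dMB, §5.4], the pull-back $t^*$ is taken simplex by simplex. One integrates over $\alpha$, sums over $\mu$ as a distribution in $v$, evaluates at $v=t$, and continues meromorphically in $z$. In [dMB] the point $t$ is taken off the walls modulo $L$. We allow it to lie on a wall, and then evaluate by taking the limit along $v=t-\delta\nu$ as $\delta\to0^+$.

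Substitute $x=ry$, so that $dx=r^{n-1}dr\wedge\omega_y$. The integral of (14) over a top simplex $\alpha$ becomes
$$(-1)^{n-1}\operatorname{sgn}\alpha\;\exp(2\pi i\langle\mu,v\rangle)\,I_\mu,\qquad I_\mu=\int_{\sigma_\alpha}\exp\langle x,z-2\pi i\mu\rangle\,dx.$$
By unfolding, $I_\mu/\operatorname{vol}(L)$ is the $\mu$-th Fourier coefficient of the bounded function
$$g(v)=\sum_{x\in\widehat\sigma_\alpha\cap(v+L)}\exp\langle x,z\rangle$$
on $T$. Hence $\int_\alpha\widetilde{\mathscr G}=(-1)^{n-1}(\operatorname{sgn}\alpha)\,g$ as distributions.

The function $g$ is smooth off the walls modulo $L$, and $g(t-\delta\nu)\to g(t)$ by dominated convergence. So (4) gives
$$(t^*\widetilde{\mathscr G})(\alpha)=(-1)^{n-1}\mathcal G(\alpha).$$
By (a), this cocycle represents $\operatorname{Eis}(t)$.

Finally, $I_0=|\det\alpha|/\prod_i\langle\alpha_i,-z\rangle$, so the term $\mu=0$ contributes $-\Psi(\alpha)$. Removing it gives
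$$(t^*\mathscr G)(\alpha)=(-1)^{n-1}\mathcal G(\alpha)+\Psi(\alpha).$$
This proves (c). ∎
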